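\documentclass[a4paper,12pt,leqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[breaklinks]{hyperref}

\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Xbar}{\bar{\cX}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{theorem}[subsection]{Theorem}
\numberwithin{equation}{section}

\begin{document}
\title{An elementary proof of the equidistribution\\ of Jacobi sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
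\maketitle

\begin{abstract}
Qing Lu, Weizhe Zheng and Zhiyong Zheng bounded the discrepancy of the
normalized Jacobi sums $q^{-(m-1)/2}J(\chi_1,\dots,\chi_m)$ over $\F_q$ when
each $\chi_i$ varies in an arbitrary set of nontrivial characters. Their
proof, like the later ones, rests on $\ell$-adic sheaves and Deligne's
theorem on weights. We prove their theorem, with the same constants and in
every characteristic, without algebraic geometry. The square-root
cancellation it requires is derived from the Gross--Koblitz formula,
$p$-adic Fredholm theory and Parseval's identity.
\end{abstract}

\section{Introduction}
Throughout, $\F_q$ is the field with $q$ elements and $p$ is its
characteristic. Write $\Xbar$ for the group of complex characters of
$\F_q^\times$, $\bone$ for its identity, and $\cX=\Xbar\setminus\{\bone\}$.
Fix a nontrivial character $\psi$ of $\F_p$. With $\Tr$ the trace to $\F_p$,
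the Gauss and Jacobi sums are
\[
G(\chi)=\sum_{x\in\F_q^\times}\psi(\Tr x)\chi(x),\qquad
J(\chi_1,\dots,\chi_m)=\sum_{\substack{x_i\in\F_q^\times\\x_1+\dots+x_m=1}}
\chi_1(x_1)\dotsm\chi_m(x_m).
\]
One has $G(\bone)=-1$ and $|G(\chi)|=q^{1/2}$ for $\chi\in\cX$. If the
$\chi_i$ and their product are nontrivial, then
\begin{equation}\label{e.JG}
J(\chi_1,\dots,\chi_m)=G(\chi_1)\dotsm G(\chi_m)/G(\chi_1\dotsm\chi_m).
\end{equation}

Katz and Zhiyong Zheng \cite{KZ} proved that the numbers
$q^{-1/2}J(\chi_1,\chi_2)$, taken over all such pairs, become equidistributed
on the unit circle as $q$ grows. Shparlinski \cite{Shp} asked whether the
characters may be confined to arbitrary large sets. Lu, Zheng and Zheng
\cite{LZZ} answered this by estimating the discrepancy of the multiset
\begin{equation}\label{e.seq}
\{q^{-(m-1)/2}J(\chi_1,\dots,\chi_m)\}_{\chi_i\in\cA_i,\
\chi_1\dotsm\chi_m\neq\bone},\qquad \cA_i\subseteq\cX.
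\end{equation}
Our purpose is to give an elementary proof of their main theorem.

\begin{definition}
The \emph{discrepancy} of $N\ge1$ points $z_1,\dots,z_N$ of the unit circle
is the supremum, over closed arcs $I$, of
$\bigl|N^{-1}\#\{i:z_i\in I\}-\mathrm{length}(I)/2\pi\bigr|$. The empty
multiset has discrepancy $1$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.2]{LZZ}}]\label{t.main}
For $m\ge2$ and nonempty sets $\cA_1,\dots,\cA_m\subseteq\cX$ of
cardinalities $A_1,\dots,A_m$, the discrepancy $D$ of \eqref{e.seq} satisfies
\begin{gather}
\label{e.1}D\le 3A_1^{-1/3}q^{1/6}
+\tfrac19(A_1A_2)^{-1/2}q^{1/2}(6+\ln q),\\
\label{e.2}D\le 2A_1^{-2/7}A_2^{-1/7}q^{3/14}
+\tfrac15A_1^{-1/2}A_2^{-1/4}q^{1/2}(4+\ln q).
\end{gather}
\end{theorem}

The proof in \cite{LZZ} uses Kloosterman sheaves, Weil~II, Katz's
determination of the monodromy groups, and the invariant theory of those
groups. Xi \cite{Xi} extended \eqref{e.1} for $m=2$ by means of Katz's bound
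for hypergeometric sums. The shortest treatment we know is that of Lu and
Weizhe Zheng \cite{LZ}. They quote that bound and Deligne's bound for
Kloosterman sums, and obtain an extension of \eqref{e.1} and an improvement
of \eqref{e.2}, with unspecified constants. The depth of the theorem then
lies in the two quoted bounds, which depend on \'etale cohomology and the
theory of weights.

This is the part we simplify. We prove both bounds by one argument, which
uses no sheaves, no cohomology theory, no monodromy groups and no form of the
Riemann hypothesis over finite fields. The text is longer than \cite{LZ}
because it contains this argument. Beyond textbook facts, we quote only the
Gross--Koblitz formula, Serre's Fredholm theory and the Erd\H os--Tur\'an
inequality. Each is stated below, and each has a short elementary proof. We
do not treat the further estimates of \cite{LZZ} for the case where some
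$\cA_i$ equal $\cX$.

The idea is that, over the fields $\F_{q^r}$, each even moment of the
relevant sums grows like an \emph{integral} power of $q^r$. An arbitrarily
small improvement on Parseval's bound therefore saves a whole factor $q^r$
from each moment to the next, and this forces square-root cancellation.
Section~\ref{s.2} carries this out. Sections~\ref{s.3} and~\ref{s.4} deduce
the theorem along the lines of \cite{LZZ} and \cite{LZ}.

\section{A key estimate}\label{s.2}
Fix $n\ge1$. In this section $r$ is a positive integer and $Q=q^r$. Let $f_r$
be one of the following two families of functions on $\F_Q^\times$:
\[
\text{(G)}\quad f_r(x)=\psi(\Tr x),\qquad\qquad
\text{(J)}\quad f_r(x)=\eta\bigl(\mathrm N_{\F_Q/\F_q}(1-x)\bigr),
\]
where $\eta\in\cX$ and $\eta(0)=0$. For a character $\chi$ of $\F_Q^\times$,
the sum $\hat f_r(\chi)=\sum_xf_r(x)\chi(x)$ is a Gauss sum or a Jacobi sum
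over $\F_Q$. For $x\in\F_Q^\times$ put
\begin{equation}\label{e.H}
H_r(x)=(-1)^{n-1}\sum_{x_1\dotsm x_n=x}f_r(x_1)\dotsm f_r(x_n)
=\frac1{1-Q}\sum_\chi\bigl(-\hat f_r(\chi)\bigr)^n\bar\chi(x).
\end{equation}

\begin{lemma}\label{l.key}
For all $x\in\F_q^\times$ we have $|H_1(x)|\le nq^{(n-1)/2}$.
\end{lemma}

The statement is due to Deligne \cite[(7.1.3)]{Deligne} in case (G) and to
Katz \cite[Theorem 8.4.2]{Katz} in case (J). We derive it from the next two
lemmas, which are proved afterwards. For $k\ge0$ let
\[
\mu_k(r)=\sum_{x\in\F_Q^\times}|H_r(x)|^{2k},\qquad
Z_k(T)=\exp\sum_{r\ge1}\mu_k(r)\frac{T^r}r.
\]

\begin{lemma}\label{l.roots}
For each $x\in\F_q^\times$ there are $\beta_1,\dots,\beta_n\in\C$ such that
$H_r(x)=\beta_1^r+\dots+\beta_n^r$ for all $r$.
\end{lemma}

\begin{lemma}\label{l.poles}
$Z_k$ is a rational function whose poles in $\C$ are integral powers of $q$.
\end{lemma}

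\begin{proof}[Proof of Lemma \ref{l.key}]
Since $|\hat f_r(\chi)|\le Q^{1/2}$ and $\hat f_r(\bone)=-1$, Parseval's
identity gives
\begin{equation}\label{e.Par}
0<\mu_1(r)<Q^n.
\end{equation}
Let $x\ne0$ have degree $d$ over $\F_q$. Apply Lemma \ref{l.roots} over
$\F_{q^d}$ and put $\beta(x)=\max_i|\beta_i|^{1/d}$. Then
$|H_r(x)|\le n\beta(x)^r$ for all multiples $r$ of $d$. Also
$|H_r(x)|\ge\beta(x)^r$ for infinitely many $r$, because by Dirichlet's
approximation theorem the arguments of the nonzero $\beta_i^{r/d}$ are
infinitely often all close to $0$. So \eqref{e.Par} gives $\beta(x)^2<q^n$,
and $|H_r(x)|^2=o(Q^n)$ for each fixed $x$. Moreover $H_r$ takes the same
value at the $d$ conjugates of $x$, so $|H_r(x)|^2<Q^n/d$. As there are only
finitely many $x$ of each degree,
\begin{equation}\label{e.o}
\max_{x\in\F_Q^\times}|H_r(x)|^2=o(Q^n)\qquad(r\to\infty).
\end{equation}

The coefficients of $\log Z_k$ are positive, and those of $Z_k$ are at least
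as large. By Lemma \ref{l.poles}, the radius of convergence of $Z_k$ is thus
$q^{-e_k}$ for an integer $e_k$, and $q^{-e_k}$ is a pole. The series
$\sum_r\mu_k(r)T^r=TZ_k'/Z_k$ converges in the same disc. It is a rational
function with simple poles, one of them at $q^{-e_k}$. Hence $\mu_k(r)$ is
$O(Q^{e_k})$ but not $o(Q^{e_k})$.

By \eqref{e.o} we have $\mu_{k+1}(r)=o(Q^{e_k+n})$, so $e_{k+1}<e_k+n$. These
numbers are integers and $e_0=1$, so $e_k\le1+k(n-1)$. It follows that
$\beta(x)^{2k}\le q^{1+k(n-1)}$ for every $k$. Therefore
$\beta(x)\le q^{(n-1)/2}$, which proves the lemma.
\end{proof}

The rest of the section is $p$-adic. Embed the algebraic numbers of $\C$ in
$\overline{\Q}_p$, and let $\omega$ be the Teichm\"uller character of
$\overline{\F}_q^\times$. Let $E$ be a finite extension of $\Q_p$, enlarged
whenever necessary. We use two classical results.

\smallskip\noindent
\emph{The Gross--Koblitz formula} (\cite{GK}; see \cite{Robert} for an
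elementary proof valid for all $p$). Morita's function
$\Gamma_p\colon\Z_p\to\Z_p^\times$ is continuous, and
$\Gamma_p(-j)=(-p)^{\lfloor j/p\rfloor}\lfloor j/p\rfloor!/j!$ for integers
$j\ge0$. There is a root $\pi$ of $\pi^{p-1}=-p$, depending only on $\psi$,
such that the Gauss sums over $\F_Q$, $Q=p^l$, satisfy
\[
-G(\omega^{-a})=\pi^{\sigma(a)}\prod_{i=0}^{l-1}
\Gamma_p\Bigl(\Bigl\langle\frac{p^ia}{Q-1}\Bigr\rangle\Bigr)
\qquad(0\le a<Q-1).
\]
Here $\sigma(a)$ is the sum of the digits of $a$ in base $p$, and
$\langle\cdot\rangle$ is the fractional part.

\smallskip\noindent
\emph{Fredholm theory} \cite{Serre}. A compact operator $u$ on a Banach space
over $E$ has a trace and a determinant
$\det(1-Tu)=\exp(-\sum_r\tr(u^r)T^r/r)$. In an orthonormal basis they are
given by the usual sums of diagonal entries and of principal minors. The
determinant is entire, and for $\lambda\neq0$ its order at $1/\lambda$ is the
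dimension of the generalized $\lambda$-eigenspace. The trace is the sum of
the traces on a closed stable subspace and on the quotient.

\smallskip
Let $\cR=E\langle s\rangle$ be the ring of power series whose coefficients
tend to $0$, with the maximum of the coefficients as norm. For $a\in\Z$ let
$s_a=a/(1-Q)\in\Z_p$ be the fixed point of $s\mapsto Qs+a$. The next lemma
recasts the Gross--Koblitz formula. After it, the cases (G) and (J) need not
be distinguished.

\begin{lemma}\label{l.kappa}
There is $R\in\cR$, of norm at most $1$ and without zeros in $\Z$, such that
$\kappa(s)=R(s)/(s+1)$ satisfies, for all $r$,
\begin{equation}\label{e.kappa}
\prod_{i=0}^{q-1}\kappa(qs+i)=\kappa(s),\qquad
\prod_{i=0}^{a-1}\kappa(Qs_a+i)=-\hat f_r(\omega^{-a})\quad(0\le a<Q-1).
\end{equation}
\end{lemma}

\begin{proof}
Put $g(j)=\pi^j/j!$ and $g_a(j)=g(Qj+a)/g(j)$. For $0\le a<Q$, the formula
for $\Gamma_p(-j)$ gives
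\[
g_a(j)=\pi^{\sigma(a)}\prod_{i=0}^{l-1}
\Gamma_p\bigl(-p^{l-i}j-\lfloor a/p^i\rfloor\bigr).
\]
So $g_a$ extends continuously to $\Z_p$, with constant absolute value. For
$0\le a<Q-1$, the Gross--Koblitz formula says that
$g_a(s_a)=-G(\omega^{-a})$. The continuity and this last equality also hold
for $1-Q<a<0$, since then, for $j\ge1$,
\[
\pi g_a(j)=jg_{a+Q}(j-1),\qquad (Qj+a)g_a(j)=jg_{a+Q-1}(j-1),
\]
while $Qs_a+a=s_a\ne0$ and $s_a-1=s_{a+Q-1}$.

In case (G) let $c=g$. In case (J) write $\eta=\omega^{(q-1)\alpha}$ with
$0<\alpha<1$, and let $c(j)=(-1)^j\binom{-\alpha}j$. We claim that for
$0\le a<Q-1$ the function $c_a(j)=c(Qj+a)/c(j)$ extends continuously to
$\Z_p$, and that
\begin{equation}\label{e.ca}
c_a(s_a)=-\hat f_r(\omega^{-a}),\qquad |c_0|_p=1.
\end{equation}
Only case (J) needs proof. Put $b=(Q-1)\alpha$. In the identity
$\binom{Qy+b}{Qj+a}/\binom yj=g_a(j)g_{b-a}(y-j)/g_b(y)$, let the integer
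$y>j$ tend $p$-adically to $s_b=-\alpha$. This gives
\[
c_a(j)=(-1)^{(Q-1)j+a}\,g_a(j)\,g_{b-a}(s_b-j)/g_b(s_b).
\]
The sign is locally constant in $j$ and equals $\omega(-1)^a$ at $s_a$, also
when $p=2$. With $\chi=\omega^{-a}$, the value at $s_a$ is therefore
$-\chi(-1)G(\chi)G(\bar\chi\omega^{-b})/G(\omega^{-b})$. This equals
$-\hat f_r(\chi)$, as one sees by summing
$f_r(x)G(\omega^{-b})=\sum_{z\ne0}\omega(z)^{-b}\psi(\Tr(z-zx))$ against
$\chi(x)$. The claim follows.

Take $c_0$ with $r=1$. As $c_0(0)=1$, the product
$e(s)=\prod_{h\ge0}c_0(q^hs)$ converges uniformly on $\Z_p$ to a continuous
function with $|e|_p=1$. So $c^*(j)=\lim_hc(q^hj)=c(j)e(j)$ exists, and
$c^*(qj)=c^*(j)$. For $0<\theta\le1$ with $(q-1)\theta\in\Z$, put
\[
P_{\theta,h}(s)=\prod_{i=0}^{q^h-1}\Bigl(1+\frac{q^hs}{\theta+i}\Bigr)
=\prod_{z\in(\theta+q^{-h}\Z)\cap(0,1]}\Bigl(1+\frac sz\Bigr).
\]
The index sets on the right increase with $h$. Every $z\ne\theta$ in their
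union has $|z|_p>1$, and only finitely many have $|z|_p$ below a given bound.
So $P_{\theta,h}$ converges in $\cR$ to $(1+s/\theta)u_\theta$ with
$u_\theta\in1+p\Z_p\langle s\rangle$. Now $c(q^hj+q^h)/c(q^hj)$ equals
$c(q^h)/P_{1,h}(j)$ in case (G) and $c(q^h)P_{\alpha,h}(j)/P_{1,h}(j)$ in
case (J). Letting $h\to\infty$, we get $c^*(j+1)/c^*(j)=\kappa(j)$ with
\[
R=\pi e(1)/u_1\quad\text{in case (G)},\qquad
R=(s+\alpha)e(1)u_\alpha/u_1\quad\text{in case (J)}.
\]
Since $c^*(qj)=c^*(j)$, the first identity of \eqref{e.kappa} holds at all
integers $j\ge0$. It then holds identically, because a nonzero element of
$\cR$ has finitely many zeros in $\Z_p$. For the second, let $j\to s_a$ in
$\prod_{i<a}\kappa(Qj+i)=c_a(j)e(Qj+a)/e(j)$ and use \eqref{e.ca}.
\end{proof}

Define operators on the fraction field of $\cR$ by
\[
S\phi(s)=\phi(qs),\qquad X\phi(s)=\kappa(s)^n\phi(s+1),\qquad
\Theta_t=\sum_{a=0}^{q-1}t^aSX^a,
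\]
where $t$ is a parameter. The operator $X$ maps $s^n\cR$ to $\cR$ with norm
at most $1$. By \eqref{e.kappa} we have $SX^q=XS$, and hence
\begin{equation}\label{e.Theta}
\Theta_t(1-tX)=(1-t^qX)S,\qquad
\Theta_{t^{q^{r-1}}}\dotsm\Theta_{t^q}\Theta_t=\sum_{a=0}^{Q-1}t^aS^rX^a.
\end{equation}
For $0\le a<Q$ we have $S^rX^a\phi=w_a(s)\phi(Qs+a)$, where
$w_a=\prod_{i<a}\kappa(Qs+i)^n$. This $w_a$ lies in $\cR$, because $Qs+i$ is
invertible in $\cR$ for $0<i<Q$. The operator sends $(s-s_a)^j$ to
$Q^jw_a(s)(s-s_a)^j$, so it is compact on $\cR$ with trace $w_a(s_a)/(1-Q)$.
For $a<Q-1$, the value $w_a(s_a)$ is given by \eqref{e.kappa}. For $a=Q-1$ it
is $Q^n$, since $w_a=\kappa(s)^n/\kappa(Qs+Q-1)^n$ and $\kappa$ has a simple
pole at $s_a=-1$. Comparing with \eqref{e.H}, we obtain
\begin{equation}\label{e.trace}
H_r(x)=\sum_{a=0}^{Q-1}\omega(x)^a\tr(S^rX^a\mid\cR)-\tr(S^r\mid s^n\cR)
\qquad(x\in\F_Q^\times),
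\end{equation}
the last trace being $\sum_{j\ge n}Q^j=Q^n/(1-Q)$.

\begin{proof}[Proof of Lemma \ref{l.roots}]
Put $\phi_{j,t}=s^j$ for $0\le j<n$ and $\phi_{j,t}=(1-tX)s^j$ for $j\ge n$.
By \eqref{e.Theta}, $\Theta_t\phi_{j,t}=q^j\phi_{j,t^q}$ for $j\ge n$. Let
$C\ge1$ bound the norms of the $SX^a$, $0\le a<q$. Let
$\Pi(T)=\prod_{j\ge n}(1-q^jT)$. For $\rho\ge1$ we use the multiplicative
norm $\|\sum a_iT^i\|_\rho=\max|a_i|_p\rho^i$.

If $t\in\overline{\Q}_p$ and $|t|_p<1$, then $\phi_{j,t}$ is congruent to
$s^j$, so the $\phi_{j,t}$ form an orthonormal basis of $\cR$. Bounding the
principal minors of $\Theta_t$ in this basis column by column gives
\[
\|\det(1-T\Theta_t)\|_\rho\le(C\rho)^n\prod_{j\ge n}\max(1,\rho|q|_p^j)
=(C\rho)^n\|\Pi\|_\rho.
\]
Each coefficient of the determinant is a polynomial in $t$, as the traces of
the powers of $\Theta_t$ are. So the bound remains true for $|t|_p=1$.

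Now let $t=\omega(x)$, so that $t^q=t$. For $j\ge n$, $\phi_{j,t}$ does not
vanish at $s=0$, so it is an eigenvector of $\Theta_t$ with eigenvalue $q^j$.
Thus $L(T)=\det(1-T\Theta_t)/\Pi(T)$ is entire. As $\|L\|_\rho\le(C\rho)^n$,
it is a polynomial of degree at most $n$. By \eqref{e.Theta} and
\eqref{e.trace}, $L(T)=\exp(-\sum_rH_r(x)T^r/r)$. Its coefficients are
algebraic, and we factor it as $\prod_{i=1}^n(1-\beta_iT)$.
\end{proof}

For Lemma \ref{l.poles} we need a trace formula for products of the $H_r$,
which we build one factor at a time. If $B_0$ is a Banach space, let
$B_0[[t]]_{\mathrm b}$ be the Banach space of power series with bounded
coefficients in $B_0$.

\begin{definition}
A family of functions $\Phi_r\colon\F_Q^\times\to\overline{\Q}_p$, $r\ge1$,
is \emph{admissible} if there are a space $B=B_0[[t]]_{\mathrm b}$ with
$\dim B_0<\infty$, a Banach space $W$ continuously embedded in $B$, and
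operators $U,\nabla$ on $B$, such that $t$, $U$, $\nabla$ act boundedly on
both $B$ and $W$, and:
\begin{itemize}
\item[(a)] $Ut^q=tU$, $\nabla t=t(\nabla+1)$ and $U\nabla=q\nabla U$;
\item[(b)] $U(tB)\subseteq tB$, and on $B/tB$ the operator $\nabla$ is
nilpotent and the eigenvalues of $U$ are integral powers of $q$;
\item[(c)] $U$ is compact on $W$, and for all $r\ge1$, $b\ge0$,
\[
\tr(U^rt^b\mid W)=\frac1{Q-1}\sum_{x\in\F_Q^\times}\Phi_r(x)\omega(x)^b.
\]
\end{itemize}
\end{definition}

The constant family $1$ is admissible. Take $B_0=E$, $W=E\langle pt\rangle$,
$\nabla=t\,d/dt$ and $U(\sum a_jt^j)=\sum a_{qj}t^j$. Both sides in (c) are
then $1$ if $Q-1$ divides $b$, and $0$ otherwise.

\begin{lemma}\label{l.product}
If $(\Phi_r)$ is admissible, so is $(\Phi_rH_r)$.
\end{lemma}

\begin{proof}
Let $V=W\hat\otimes\cR$, the space of power series in $s$ whose coefficients
tend to $0$ in $W$. It embeds continuously in
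$\hat V=(B_0\otimes\cR)[[t]]_{\mathrm b}$. By (a), for $v\in B$ each
coefficient of $Uv$ or $\nabla v$ depends on finitely many coefficients of
$v$. So $U$ and $\nabla$ extend $\cR$-linearly to $\hat V$ by the same
formulas. Put
\[
U'=U\Theta_t,\qquad\nabla'=\nabla+s,\qquad
\Delta=1-tX\colon s^n\hat V\to\hat V.
\]
From (a), \eqref{e.Theta} and the rules $Ss=qsS$, $Xs=(s+1)X$, we see that
$U'$ and $\nabla'$ satisfy (a), that $\Delta$ commutes with $t$ and
$\nabla'$, and that $U'\Delta=\Delta US$. Hence $t$, $U'$ and $\nabla'$ act on
\[
B'=\hat V/\Delta(s^n\hat V)\qquad\text{and}\qquad
W'=V/V_0\subseteq B',\quad\text{where }V_0=V\cap\Delta(s^n\hat V).
\]
We show that these data have the required properties.

Let $Y\colon\cR\to\cR$ be $X$ on $s^n\cR$ and $0$ on the space $E[s]_{<n}$ of
polynomials of degree less than $n$. As $\|Y\|\le1$, the operator $1-tY$ is
an automorphism of $\hat V$, with inverse $\sum t^jY^j$. It equals $\Delta$
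on $s^n\hat V$ and the identity on the complement
$(B_0\otimes E[s]_{<n})[[t]]_{\mathrm b}$. So $\Delta$ is injective with
closed image, $B'$ is identified with this complement, and $V_0$ is closed in
$V$. On $B'/tB'=(B/tB)\otimes(\cR/s^n\cR)$, the operators $U'$ and $\nabla'$
act as $U\otimes S$ and $\nabla+s$. This gives (b).

For (c), put $u=U'^rt^b$ and $u_0=U^rt^b\otimes S^r$, so that
$u\Delta=\Delta u_0$. By \eqref{e.Theta},
$u=\sum_{a<Q}U^rt^{a+b}\otimes S^rX^a$, which is compact on $V$. By
\eqref{e.trace} and (c) for $\Phi$,
\[
\tr(u\mid V)-\tr(u_0\mid s^nV)
=\frac1{Q-1}\sum_{x\in\F_Q^\times}\Phi_r(x)H_r(x)\omega(x)^b.
\]
It remains to show that $\tr(u\mid V_0)=\tr(u_0\mid s^nV)$. By Fredholm
theory, it is enough that the image of the injection
$\Delta\colon s^nV\to V_0$ contain every generalized eigenvector of $u$ in
$V_0$ with eigenvalue $\lambda\ne0$.

Write such a vector as $\Delta\xi$, with
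$\xi=\sum_{i\ge n}\xi_is^i\in s^n\hat V$ and $\xi_i\in B$. A power of
$u_0-\lambda$ kills $\xi$, so a power of $Q^iU^rt^b-\lambda$ kills $\xi_i$.
For large $i$ this operator is invertible on $B$. Hence $\xi$ is a polynomial
in $s$, of degree $d$ say. Let $\bar\xi$ be its image in $(B/W)[s]$. Since
$\Delta\xi\in V$,
\[
\bar\xi(0)=0,\qquad
\bar\xi(j)=\kappa(j)^n\,t\,\bar\xi(j+1)\quad(j=0,1,2,\dots).
\]
As $\kappa(j)\neq0$, this gives $t^j\bar\xi(j)=0$. So the polynomial
$t^d\bar\xi$ vanishes at $0,\dots,d$, and is zero. The same recursion makes
$\bar\xi(j)$ a multiple of $t^d\bar\xi(j+d)=0$ for every $j\ge0$. Thus
$\bar\xi=0$, that is, $\xi\in s^nV$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l.poles}]
The complex conjugate of $H_r$ is the sum \eqref{e.H} attached to $\bar\psi$
or $\bar\eta$. So $(|H_r|^{2k})$ is admissible by Lemma \ref{l.product}, and
(c) gives
\[
Z_k(T)=\det(1-TU\mid W)/\det(1-qTU\mid W).
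\]
Let $W_\lambda$ be the generalized eigenspace of $U$ for $\lambda\neq0$. The
order of $Z_k$ at $1/(q\lambda)$ is $\dim W_{q\lambda}-\dim W_\lambda$, and
$\nabla$ maps $W_\lambda$ to $W_{q\lambda}$. Now $\nabla$ is injective on
$tB$, because it acts on $t^jB/t^{j+1}B$ as $j$ plus a nilpotent operator.
Also $W_\lambda\subseteq tB$, unless $\lambda$ is one of the finitely many
eigenvalues of $U$ on $B/tB$. By (b), there is therefore a finite product $P$
of factors $1-q^jT$, each scaled to lie in $\Z[T]$, such that
$PZ_k=\sum z_iT^i$ is $p$-adically entire. We show that it is a polynomial.

Let $\zeta$ be a root of unity of order $p(q-1)$. Expand $\mu_k(r)$ by the
first formula of \eqref{e.H}, as a sum over tuples of elements of
$\F_Q^\times$. A tuple generating $\F_{q^d}$ contributes
$\varepsilon^{r/d}$, where $\varepsilon$ is $0$ or a power of $\zeta$ and
depends only on the Frobenius orbit of the tuple. So $Z_k$ is the product of
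the $(1-\varepsilon T^d)^{-1}$ over all orbits, and $z_i\in\Z[\zeta]$. There
are at most $Q^{2kn+1}$ tuples, so the conjugates of $z_i$ grow at most
exponentially in $i$. The same then holds for its norm $\nu_i\in\Z$. But
$|\nu_i|_p\le|z_i|_p$ decays faster than any exponential. For large $i$ we
get $|\nu_i|\,|\nu_i|_p<1$, whence $\nu_i=0$ and $z_i=0$.
\end{proof}

\begin{remark}
Several of the ingredients are borrowed. The operator $U$ and the rationality
argument are Dwork's \cite{Dwork}. The use of high even moments is Rankin's
method, as in \cite{WeilI}. Hooley \cite{Hooley} combined mean squares with
the integrality of weights, taking the latter from Deligne. Kloosterman sums
and their symmetric powers were studied $p$-adically by Sperber
\cite{Sperber} and Robba \cite{Robba}, and Lemmas \ref{l.roots} and
\ref{l.poles} also follow from the $\ell$-adic theory. Analytic dependence on
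the character goes back to \cite{Boy}, a telescoping like that in
\eqref{e.Theta} occurs in \cite{Robert}, and \eqref{e.trace} is a fixed point
formula of the kind used for transfer operators \cite{Ruelle}. We have not
found elsewhere the construction of Lemma \ref{l.product} or this route to
Lemma \ref{l.key}. For Deligne's general theorem there are a $p$-adic proof
\cite{Kedlaya} and a recent short proof suggested by Alp\"oge (see
\cite{Zhang}). They rely on rigid and on $\ell$-adic cohomology respectively,
and are not used here.
\end{remark}

\section{Moments of the normalized sums}\label{s.3}
Let $M^{(n)}$ be the sum of the $n$-th powers of the members of
\eqref{e.seq}. The first bound below is a slightly weaker form of one in
\cite[Theorem 3.1]{LZZ}, and the second is from \cite{LZ}. As in those papers
and in \cite{Shp}, we complete the sum after applying Cauchy--Schwarz.

\begin{theorem}\label{t.M}
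For every $n\ge1$,
\[
|M^{(n)}|\le(A_1A_2)^{1/2}A_3\dotsm A_m
\min\bigl\{(q+nA_2q^{1/2})^{1/2},\ nq^{1/2}\bigr\}.
\]
\end{theorem}

\begin{proof}
Put $v(\chi)=q^{-n/2}G(\chi)^n$ for $\chi\in\cX$, and $v(\bone)=0$. For
$x\in\F_q^\times$ and $\eta\in\cX$ we have
\begin{equation}\label{e.v}
\Bigl|\sum_{\chi\in\Xbar}v(\chi)\bar\chi(x)\Bigr|\le nq^{1/2},\qquad
\Bigl|\sum_{\chi\in\Xbar}v(\chi)\overline{v(\chi\eta)}\Bigr|\le nq^{1/2}.
\end{equation}
Indeed, case (G) of Lemma \ref{l.key} bounds the first sum by
$n(q-1)q^{-1/2}+q^{-n/2}$. By \eqref{e.JG}, the second has absolute value
$q^{-n/2}|\sum_{\chi\ne\bone,\bar\eta}J(\chi,\eta)^n|$, and the two omitted
Jacobi sums are $\pm1$. Case (J) at $x=1$ thus bounds it by
$n(q-1)q^{-1/2}+2q^{-n/2}$, which suffices for $n\ge2$. For $n=1$ we have
$H_1(1)=0$, and the bound is $2q^{-1/2}\le q^{1/2}$.

By \eqref{e.JG},
$M^{(n)}=\sum_{\chi_i\in\cA_i}v(\chi_1)\dotsm v(\chi_m)
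\overline{v(\chi_1\dotsm\chi_m)}$. Fix $\chi_3,\dots,\chi_m$, apply
Cauchy--Schwarz in $\chi_1$, and let $\chi=\chi_1\chi_3\dotsm\chi_m$ run over
all of $\Xbar$. This gives
\[
|M^{(n)}|\le A_3\dotsm A_m(A_1\Sigma)^{1/2},\qquad
\Sigma=\sum_{\chi\in\Xbar}\Bigl|\sum_{\rho\in\cA_2}
\overline{v(\rho)}v(\chi\rho)\Bigr|^2.
\]
Expanding the square and using the second bound of \eqref{e.v}, we get
$\Sigma\le A_2q+nA_2^2q^{1/2}$. Parseval's identity and the first bound give
\[
\Sigma=\frac1{q-1}\sum_{x\in\F_q^\times}
\Bigl|\sum_{\chi\in\Xbar}v(\chi)\bar\chi(x)\Bigr|^2
\Bigl|\sum_{\rho\in\cA_2}\overline{v(\rho)}\rho(x)\Bigr|^2\le n^2qA_2.
\qedhere
\]
\end{proof}

\section{The discrepancy bounds}\label{s.4}
We quote the Erd\H os--Tur\'an inequality with the constant of Rivat and
Tenenbaum \cite[Corollaire 1.3]{RT}: for every integer $K\ge0$, the
discrepancy of points $z_1,\dots,z_N$ of the unit circle is at most
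\[
\frac1{K+1}+0.653\sum_{n=1}^K\frac1{nN}\Bigl|\sum_{i=1}^Nz_i^n\Bigr|.
\]

\begin{proof}[Proof of Theorem \ref{t.main}]
Put $A=\max(A_1,A_2)$, $\delta=(A_1A_2)^{-1/2}q^{1/2}$ and
$\epsilon=A_1^{-1/3}q^{1/6}$. The multiset \eqref{e.seq} has at least
$(1-1/A)A_1\dotsm A_m$ members, and $0.653\cdot\frac{50}{49}<\frac23$. So if
$A\ge50$, Theorem \ref{t.M} gives
\begin{equation}\label{e.D}
D\le\frac1{K+1}+\frac23\sum_{n=1}^K
\min\Bigl\{\frac\delta n+\frac{\epsilon^{3/2}}{n^{1/2}},\ \delta\Bigr\}.
\end{equation}
Since $D\le1$, in proving either bound we may suppose that its right side is
less than $1$.

For \eqref{e.1}, this gives $A_1>27q^{1/2}>27A_1^{1/2}$, so $A>729$. Take
$K=\lfloor1/\epsilon\rfloor$, which lies between $3$ and $q^{1/6}$. Then
\eqref{e.D} yields
\[
D\le\epsilon+\tfrac23\delta(1+\ln K)+\tfrac43K^{1/2}\epsilon^{3/2}
\le\tfrac73\epsilon+\tfrac19\delta(6+\ln q),
\]
and \eqref{e.1} follows.

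As $A_1,A_2<q$, the right side of \eqref{e.2} exceeds
$\frac15q^{-1/4}(14+\ln q)$. This function of $q$ is decreasing and exceeds
$1$ at $q=100$, so $q>100$. The first term of \eqref{e.2} is less than $1$,
so $A>2^{7/3}q^{1/2}>50$. Taking $K=\lfloor(2\delta/3)^{-1/2}\rfloor$ in
\eqref{e.D}, we obtain
\[
D\le2(2\delta/3)^{1/2}\le\tfrac53(A_1A_2)^{-1/4}q^{1/4}
\le\tfrac53A_1^{-1/2}A_2^{-1/4}q^{1/2}.
\]
Finally $\frac53<\frac15(4+\ln q)$ for $q>100$, and \eqref{e.2} follows.
\end{proof}

\end{document}
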